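\documentclass[11pt]{article}
\usepackage[margin=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[lined,boxed]{algorithm2e}
\SetAlCapSkip{8pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}

\newcommand{\opt}{\operatorname{OPT}}
\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}

\title{One Threshold and One Coin for Knapsack \\ in the Random Order Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{online knapsack problem}, items with sizes and profits arrive one at a time, and each must be packed or rejected on the spot. Albers, Khan, and Ladewig proved that the competitive ratio $1/6.65$ is achievable when the arrival order is uniformly random.

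We give a short and elementary proof of their theorem. The algorithm reads one density threshold off the first half of the input and tosses one coin. Its analysis is a symmetry argument: among $q+1$ equally long blocks of a random sequence, a given block is the unique best with probability at most $1/(q+1)$. This yields the ratio $11/72 > 1/6.65$ for every number of items, without linear programs, tail bounds, or numerical optimization.

By a separate argument, we also obtain the ratio $1/(2e) > 1/5.44$ for the \emph{generalized assignment problem} (GAP).
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that an observatory rents out a fixed number of telescope hours. Each request names a duration and a payment, and the observatory wants to earn as much as possible without overbooking. This is the \emph{knapsack problem}: from $n$ items with sizes and profits, choose a most profitable subset that fits into a given capacity. With several telescopes, and with durations and payments that depend on the telescope, it becomes the \emph{generalized assignment problem} (GAP).

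In the online versions, the algorithm knows $n$ and the capacities, sees one item per round, and must make a final decision on it before the next round. No constant fraction of the optimum can be guaranteed if an adversary controls the order. In the \emph{random order model}, the adversary chooses only the items, which then arrive in uniformly random order. An algorithm $\mathcal{A}$ is \emph{$r$-competitive} if its profit satisfies
\[
\E{\mathcal{A}} \geq (r-o(1)) \cdot \opt
\]
on every input. Here $\opt$ is the optimal offline profit, the expectation covers the order and the algorithm's random choices, and $o(1)$ refers to $n \to \infty$.

\subsection{Related Work}

\paragraph{Online knapsack problem.}
Babaioff et al.\ \cite{BIKK07} introduced the random order version and achieved the ratio $1/(10e)$. Kesselheim et al.\ \cite{KRTV18} raised it to $1/8.06$. Albers, Khan, and Ladewig \cite{AKL21} reached $1/6.65$ by running a 2-secretary algorithm on large items and then a rounding algorithm on small items. Their proof distinguishes thirteen types of packings and five types of optima.

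More recently, Balkanski et al.\ \cite{BCFT26} obtained $1/5.59$ with a three-phase algorithm and a charging argument. They, and independently Garbea et al.\ \cite{GPP26}, also showed that $1/e$ is impossible.

\paragraph{Online GAP.}
The ratio $1/8.06$ of \cite{KRTV18} holds for GAP as well. It was improved to $1/6.99$ in \cite{AKL21} and by Naori and Raz \cite{NR19}, and then to $(1-\ln 2)/2 \approx 1/6.52$ by Klimm and Knaack \cite{KK25}.

The argument of Klimm and Knaack is the simplest earlier proof of the knapsack theorem of \cite{AKL21} that we know. Their algorithm solves a fractional relaxation in every round after the sample and rounds it at random. The analysis bounds the expected profit of each round and the expected load from earlier rounds. It separates the two by exposing the order in stages, applies Markov's inequality, and evaluates a sum of harmonic numbers. A final coin toss removes the item that overflows the capacity, or keeps only that item.

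\subsection{Our Contributions}

We prove the main theorem of \cite{AKL21} in the following slightly stronger form.

\begin{theorem}
\label{thm:knapsack}
The online knapsack problem in the random order model has a randomized algorithm $\mathcal{A}$ with $\E{\mathcal{A}} \geq \frac{11}{72} \opt$ on every input. In particular, $\mathcal{A}$ is $(1/6.65)$-competitive.
\end{theorem}

Of the steps in the proof of \cite{KK25}, we keep only the coin toss. Our algorithm sorts the sample once and afterwards maintains a single counter. The analysis fixes an item of the offline greedy solution. This item is lost to earlier arrivals only if the block of items between the sample and itself beats every equally long block inside the sample. Symmetry bounds the probability of that event, and the theorem follows by adding three fractions.

The ingredients of the algorithm are known. A density threshold learned from a sample appears in \cite{BIKK07}. The coin toss goes back to Han, Kawase, and Makino \cite{HKM15} and was brought to this model in \cite{KK25}. Symmetry between sampled and online items is standard for single-sample prophet inequalities; see Chawla and Dang \cite{CD26}, who use it to analyze a density threshold of Nuti, Reiffenh\"auser, and Sayutina for fractional knapsack. Our contribution is the block comparison, which shows that these ingredients suffice.

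The block comparison does not seem to extend to several resources. We therefore prove the GAP theorem of \cite{AKL21} by a different argument, again with a better ratio.

\begin{theorem}
\label{thm:gap}
Online GAP in the random order model has a randomized polynomial-time algorithm with competitive ratio $1/(2e) > 1/5.44$.
\end{theorem}

To our knowledge, this is the best ratio so far for both problems. We do not claim that this second proof is simpler than that of \cite{KK25}, and Theorem~\ref{thm:knapsack} does not depend on it.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:threshold} presents the knapsack algorithm. Section~\ref{sec:analysis} completes the proof of Theorem~\ref{thm:knapsack}. The remainder is independent of that proof: Section~\ref{sec:sharper} sharpens the constant for the same algorithm, and Section~\ref{sec:gap} treats GAP.

\section{Preliminaries}
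\label{sec:prelim}

\paragraph{Knapsack problem.}
The item set is $I=[n]=\{1,\ldots,n\}$ and the capacity is $W$. Item $i$ has profit $v_i \geq 0$ and size $s_i$, where as usual $0<s_i \leq W$. We write $v(A)$ and $s(A)$ for the total profit and size of a set $A$.

We number the items by non-increasing \emph{density} $v_i/s_i$ and break ties by identifiers. (If the items have no identifiers, the algorithm gives them independent random keys, on which we condition.) The algorithm does not know this numbering, but it can tell whether $i<j$ once it has seen both items.

\begin{definition}
The \emph{break item} of a set $A \subseteq I$ is
\[
b(A) = \min \{ j : s(A \cap [j]) > W \} ,
\]
with $b(A)=\infty$ if $s(A) \leq W$.
\end{definition}

Thus $b(A)$ is the first item that fails to fit when $A$ is packed in order of density. If it is finite, it belongs to $A$. A larger set overflows no later, that is,
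\begin{equation}
\label{eq:monotone}
A \subseteq B \quad \Longrightarrow \quad b(B) \leq b(A) .
\end{equation}

\paragraph{Bounding the optimum.}
Let $G=\{i \in I : i \leq b(I)\}$ be the greedy solution together with its break item. The following bound is classical \cite{Dantzig57}.

\begin{fact}
\label{fact:greedy}
We have $v(G) \geq \opt$.
\end{fact}
\begin{proof}
If $b(I)=\infty$, then $G=I$. Otherwise, let $\rho$ be the density of item $b(I)$ and let $M$ be an optimal packing. Since $s(M) \leq W < s(G)$, we get
$v(M \setminus G) \leq \rho \, s(M \setminus G) \leq \rho \, s(G \setminus M) \leq v(G \setminus M)$.
\end{proof}

\section{Threshold Approach}
\label{sec:threshold}

Let $\mathcal{A}$ be Algorithm~\ref{alg:threshold}. It rejects a sample $S$ consisting of the first $m=\lfloor n/2 \rfloor$ items. A later item $i$ is a \emph{candidate} if $i<b(S)$. A candidate is \emph{timely} if the candidates that arrived before it, packed or not, have total size at most $W$. Neither notion depends on the coin.

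\begin{algorithm}[ht]
\DontPrintSemicolon
Toss a fair coin and set $L=0$.\;
Reject the first $m=\lfloor n/2 \rfloor$ items, call this set $S$, and find $b(S)$.\;
\For{each later item $i$ with $i<b(S)$, upon arrival}{
  On heads, pack $i$ if $L+s_i \leq W$.\;
  On tails, pack $i$ if $L \leq W < L+s_i$.\;
  Increase $L$ by $s_i$, whether or not $i$ was packed.\;
}
\caption{Threshold algorithm. All other items are rejected.}
\label{alg:threshold}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:knapsack}]
On heads, the packed items have total size at most $W$. On tails, at most one item is packed. Hence the packing is feasible.

A timely item arrives when $L \leq W$, so it is packed for exactly one outcome of the coin. By Lemma~\ref{lemma:timely} below, every item of $G$ is timely with probability at least $11/36$. With Fact~\ref{fact:greedy}, we conclude that
\[
\E{\mathcal{A}} \geq \frac12 \sum_{i \in G} \Pr{i \text{ is timely}} v_i \geq \frac{11}{72} \, v(G) \geq \frac{11}{72} \opt . \qedhere
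\]
\end{proof}

\section{Timely Items}
\label{sec:timely}

\subsection{Analysis}
\label{sec:analysis}

The first lemma contains the block comparison.

\begin{lemma}
\label{lemma:blocks}
Let $i \in G$, and let $u \geq 0$ and $q \geq 1$ be integers with $qu \leq m$ and $m+u<n$. Given that $i$ arrives in round $m+u+1$, it is timely with probability at least $q/(q+1)$.
\end{lemma}
\begin{proof}
By \eqref{eq:monotone}, we have $i \leq b(I) \leq b(S)$. Moreover, $i \neq b(S)$ because $i \notin S$. So $i$ is a candidate.

Let $B_0$ be the set of items in rounds $m+1,\ldots,m+u$. Fix $q$ disjoint blocks of $u$ rounds within the sample, and let $B_1,\ldots,B_q$ be their item sets. If $i$ is not timely, then the items $j \in B_0$ with $j<b(S)$ have total size more than $W$. This means $b(B_0)<b(S)$, and \eqref{eq:monotone} gives
\[
b(B_0) < \min\{ b(B_1),\ldots,b(B_q) \} .
\]
The items other than $i$ are in uniformly random order. Hence each of the $q+1$ blocks is equally likely to have a strictly smaller break item than all the others. These $q+1$ events are disjoint, so each has probability at most $1/(q+1)$.
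\end{proof}

It remains to average over the arrival round.

\begin{lemma}
\label{lemma:timely}
Every item $i \in G$ is timely with probability at least $11/36$.
\end{lemma}
\begin{proof}
Let $E_q$ be the event that $i$ arrives in a round $m+u+1$ with $0 \leq u < n/(2q)$. Every such integer $u$ satisfies $qu \leq m$ and $m+u<n$, and there are at least $n/(2q)$ of them. Thus $\Pr{E_q} \geq 1/(2q)$. We apply Lemma~\ref{lemma:blocks} with $q=1$ on $E_1 \setminus E_2$, with $q=2$ on $E_2 \setminus E_3$, and with $q=3$ on $E_3$. Since $E_1 \supseteq E_2 \supseteq E_3$,
\begin{align*}
\Pr{i \text{ is timely}}
&\geq \frac12 \Pr{E_1} + \left(\frac23-\frac12\right) \Pr{E_2} + \left(\frac34-\frac23\right) \Pr{E_3} \\
&\geq \frac14+\frac1{24}+\frac1{72} = \frac{11}{36} . \qedhere
\end{align*}
\end{proof}

This completes the proof of Theorem~\ref{thm:knapsack}.

\subsection{Discussion of the Constant}
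\label{sec:sharper}

Algorithm~\ref{alg:threshold} is in fact $(\ln 2)/4$-competitive, where $(\ln 2)/4>1/5.78$. To see this, we replace the blocks by the Erd\H{o}s--Ko--Rado theorem \cite{EKR61}: for $1 \leq u \leq N/2$, a pairwise intersecting family of $u$-subsets of an $N$-set contains at most a $u/N$ fraction of all $u$-subsets.

Let $n \geq 2$. Condition on $i \in G$ arriving in round $m+u+1$, so that $u \leq m$, and on the set $Q$ of the $m+u$ earlier items. If $u=0$, then $i$ is timely. Otherwise, call a $u$-subset $B \subseteq Q$ \emph{bad} if $b(B)<b(Q \setminus B)$. As above, $i$ is timely unless the uniformly random subset $B_0$ is bad. Two disjoint bad sets $B,B'$ would satisfy both $b(B)<b(B')$ and $b(B')<b(B)$ by \eqref{eq:monotone}. So the bad sets intersect pairwise, and $i$ is timely with probability at least $m/(m+u)$. Averaging over $u$ replaces $11/36$ by
\[
\frac1n \sum_{u=0}^{n-m-1} \frac{m}{m+u} \geq \frac mn \ln \frac nm = \frac{\ln 2}{2} - o(1) .
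\]

\section{Extension to GAP}
\label{sec:gap}

\paragraph{GAP.}
There is a set $R$ of resources, each with capacity scaled to $1$. Assigning item $i$ to resource $r$ earns $v_{i,r} \geq 0$ and uses $s_{i,r}>0$ of its capacity. Each item goes to at most one resource. We delete all pairs with $s_{i,r}>1$. For a set $Q$ of items, let $\mathrm{LP}(Q)$ be the maximum of $\sum_{i \in Q} \sum_{r \in R} v_{i,r} x_{i,r}$ subject to
\[
\sum_{i \in Q} s_{i,r} x_{i,r} \leq 1 \quad (r \in R), \qquad
\sum_{r \in R} x_{i,r} \leq 1 \quad (i \in Q), \qquad x \geq 0 .
\]

As in \cite{KRTV18}, each item will propose to a resource according to this linear program. The new part is the rule by which a resource accepts proposals.

\subsection{Online Rounding}

The next lemma rounds a fractional knapsack solution online and loses a factor of two. The idea of tracking all outcomes at once and choosing those in which to serve a request is borrowed from online contention resolution; see Jiang, Ma, and Zhang \cite{JMZ22}.

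\begin{lemma}
\label{lemma:rounding}
There is a randomized online procedure with the following property. On any fixed sequence of requests $(s_j,y_j) \in (0,1] \times [0,1]$ with $\sum_j s_j y_j \leq 1$, it accepts request $j$ with probability $y_j/2$, and the accepted sizes $s_j$ always sum to at most $1$.
\end{lemma}
\begin{proof}
For each $\omega \in [0,1)$, keep two labeled virtual bins, initially empty. Let $\lambda(\omega)$ be the sum of their loads and $\mu(\omega)$ the smaller load. For a request $(s,y)$, choose a set $T \subseteq [0,1)$ of measure $y$ such that $\lambda(\omega) \leq \lambda(\omega')$ whenever $\omega \in T$ and $\omega' \notin T$. At each $\omega \in T$, put the request into the fuller bin if its load stays at most $1$, and into the other bin otherwise. All ties are broken deterministically.

The procedure draws $\omega$ and one of the two labels uniformly at the start, and it accepts the requests placed in that bin. Thus it accepts $(s,y)$ with probability $y/2$. To show that no bin is overfilled, we use two invariants:
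\begin{itemize}
\item[(a)] If $\mu(\omega)>0$, then $\lambda(\omega)>1$.
\item[(b)] $\mu(\omega) \leq \lambda(\omega')$ for all $\omega,\omega'$.
\end{itemize}
Invariant (a) holds because a second bin is opened only by a request that does not fit into the first.

For (b), consider a request $(s,y)$, and let $\lambda,\mu$ denote the values just before it. Only $\omega \in T$ needs checking. The new smaller load at $\omega$ is at most $\mu(\omega)+s \leq \lambda(\omega')+s$, which settles the case $\omega' \in T$. As one bin is untouched, it is also at most $\lambda(\omega)$, which settles the case $\omega' \notin T$.

Now suppose that the request overfills a bin at some $\omega \in T$, so that $\mu(\omega)+s>1$. Then $\mu(\omega)>0$, and by (a) and the choice of $T$, we have $\lambda>1$ outside $T$. Inside $T$, we have $\lambda+s>1$ by (b). After the request, the total load therefore exceeds $1$ at every point of $[0,1)$. But its integral is at most $\sum_j s_j y_j \leq 1$, a contradiction.
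\end{proof}

The bin loads are constant on the intervals of a partition of $[0,1)$, and $T$ can be chosen to split at most one interval. Hence the procedure runs in polynomial time.

\subsection{Algorithm and Analysis}

Let $Q_k$ be the set of items in rounds $1,\ldots,k$. In Algorithm~\ref{alg:gap}, every resource runs its own copy of the rounding procedure.

\begin{algorithm}[ht]
\DontPrintSemicolon
Set $y_r=1$ for all $r \in R$. Reject the first $t=\lceil n/e \rceil$ items.\;
\For{each round $k>t$, with current item $i$}{
  Compute an optimal solution $x^{(k)}$ of $\mathrm{LP}(Q_k)$ that depends only on the set $Q_k$.\;
  Let $i$ propose to at most one resource, choosing $r$ with probability $x^{(k)}_{i,r}$.\;
  \If{$i$ proposes to $r$}{
    Send the request $(s_{i,r},y_r)$ to $r$, and assign $i$ to $r$ if it is accepted.\;
    Multiply $y_r$ by $1-s_{i,r}$, whether or not $i$ was assigned.\;
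  }
}
\caption{Algorithm for GAP.}
\label{alg:gap}
\end{algorithm}

Let $P_k$ be the profit of the proposal in round $k$, and let $Y_k$ be the value $y_r$ sent with it. Both are $0$ if there is no proposal. The next proof follows the backward analysis of Kesselheim et al.\ \cite{KRTV13,KRTV18}.

\begin{lemma}
\label{lemma:round}
For every round $k>t$, we have $\E{P_k Y_k} \geq \frac{t}{k-1} \cdot \frac{\opt}{n}$.
\end{lemma}
\begin{proof}
Let $\mathcal{F}_j$ record the items and proposals of rounds $j+1,\ldots,n$. It determines $Q_j$. These proposals do not depend on the order within $Q_j$, so given $\mathcal{F}_j$, the item of round $j$ is uniform in $Q_j$. For $j>t$, let $Z_{j,r}$ be the size proposed to $r$ in round $j$, or $0$ if there is no such proposal. Then
\[
\E{P_j \mid \mathcal{F}_j} = \frac{\mathrm{LP}(Q_j)}{j}
\qquad \text{and} \qquad
\E{Z_{j,r} \mid \mathcal{F}_j} = \frac1j \sum_{i \in Q_j} s_{i,r} x^{(j)}_{i,r} \leq \frac1j .
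\]
Restricting an optimal assignment to $Q_k$ shows that $\E{\mathrm{LP}(Q_k)} \geq \frac kn \opt$. Hence $\E{P_k} \geq \opt/n$.

At the start of round $k$, we have $y_r=\prod_{j=t+1}^{k-1}(1-Z_{j,r})$. The factors are non-negative, and $\mathcal{F}_j$ determines those with index greater than $j$. Taking conditional expectations with respect to $\mathcal{F}_{t+1},\ldots,\mathcal{F}_{k-1}$ in this order gives, for every $r$,
\[
\E{y_r \mid \mathcal{F}_{k-1}} \geq \prod_{j=t+1}^{k-1} \left(1-\frac1j\right) = \frac{t}{k-1} .
\]
The claim follows, since $\mathcal{F}_{k-1}$ determines both $P_k$ and the resource chosen in round $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

\begin{proof}
Let $\mathcal{A}$ be Algorithm~\ref{alg:gap}. Fix the arrival order and all proposals. This fixes the requests sent to each resource $r$. A request $(s,y)$ lowers $y_r$ by exactly $sy$, so these products sum to at most $1$. By Lemma~\ref{lemma:rounding}, the assignment is feasible, and the proposal of round $k$ is accepted with probability $Y_k/2$. Lemma~\ref{lemma:round} now yields
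\[
\E{\mathcal{A}} = \frac12 \sum_{k=t+1}^{n} \E{P_k Y_k}
\geq \frac{t}{2n} \sum_{k=t+1}^{n} \frac{\opt}{k-1}
\geq \frac{t}{2n} \ln \frac nt \cdot \opt
= \left( \frac{1}{2e}-o(1) \right) \opt . \qedhere
\]
\end{proof}

\end{document}
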